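\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
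\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\title[Cokernels of polynomials in random matrices]{Cokernel universality for non-commutative polynomials in random $p$-adic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial over $\Z_p$ in $n$ non-commuting variables that is nonzero modulo $p$. Let $X_1^N,\dots,X_n^N$ be $N\times N$ random matrices over $\Z_p$ with independent entries, none of which lies in a given residue class with probability above $1-\alpha_N$. We prove that if $N\alpha_N-\log N\to\infty$, then the cokernel of $f(X_1^N,\dots,X_n^N)$ converges in law to a random finite group whose distribution depends only on $f$. The condition on $\alpha_N$ is optimal. Universality was known for a single matrix, for products of independent matrices and for monic polynomials in one matrix. We describe the limit for every $f$, and show that it is the Cohen--Lenstra law exactly when $f$ is absolutely irreducible modulo $p$, as the commutator is. The main step is a count of the kernel vectors of a linear pencil. It adapts to finite modules the dimension surplus argument that Han introduced for least singular values of Ginibre polynomials.
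\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The cokernel of a matrix $A\in M_N(\Z_p)$ is the group
\[
\cok A:=\Z_p^N/A\Z_p^N .
\]
It encodes the Smith normal form of $A$, and in particular the rank of $A$ modulo $p$. A basic problem of non-archimedean random matrix theory is to find the limiting law of this group as $N\to\infty$, and to decide whether the limit depends on the distribution of the entries. For Haar distributed $A$, Friedman and Washington \cite{FW} showed that the limit is the measure
\begin{equation}\label{eq:CL}
\nu_{\rm CL}(\Gamma)=\frac{1}{|\Aut\Gamma|}\prod_{i\ge1}(1-p^{-i})
\end{equation}
on finite abelian $p$-groups, which Cohen and Lenstra \cite{CL} had proposed as a model for class groups.

Using the moment method of \cite{W17}, Wood \cite{W19} proved that \eqref{eq:CL} is the limit whenever the entries are independent and each misses any given residue class with probability at least a constant $\alpha>0$. Nguyen and Wood \cite{NW} allowed $\alpha$ to decay. Lee \cite{Lee25}, and then Jung, Lee and Yu \cite{JLY}, located the threshold for $\alpha$ at $\log N/N$. Other recent extensions treat finite local rings \cite{Lvov} and partially random matrices \cite{Raj}. The survey \cite{WICM} describes the wider universality program.

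Once the entries are dependent, \eqref{eq:CL} may fail, and one would like to know which kinds of dependence are responsible; see \cite{Gor}. A natural source of dependence is to evaluate a non-commutative polynomial $f$ at independent random matrices. Two families are understood. Nguyen and Van Peski \cite{NVP} proved universality for $f=x_1x_2\cdots x_n$. Cheong and Yu \cite{CY} proved it for monic polynomials in one variable, following work on Haar matrices in \cite{CK,Lee23}. In both families the limit differs from $\nu_{\rm CL}$ as soon as the degree is at least two. We know of no earlier universality theorem, or conjectured limit, for general $f$. Even the commutator of two independent Bernoulli matrices is not covered by these results.

Over $\mathbb{C}$, the corresponding question asks for the limiting eigenvalue distribution of a polynomial in Ginibre matrices. It was answered in degree two by Cook, Guionnet and Husson \cite{CGH} and in every degree by Han \cite{Han}. In this paper we use the central idea of \cite{Han} to solve the cokernel problem for all polynomials.

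We write $\Z_p\langle x\rangle$ for the polynomials in non-commuting variables $x_1,\dots,x_n$, and $\bar f$ for the reduction of $f$ modulo $p$.

\begin{definition}\label{def:adm}
A random variable $\xi\in\Z_p$ is \emph{$\alpha$-balanced} if $\PP(\xi\equiv r \bmod p)\le1-\alpha$ for every $r$. A sequence of tuples $X^N=(X_1^N,\dots,X_n^N)$ of random matrices in $M_N(\Z_p)$ is an \emph{admissible ensemble} if the $nN^2$ entries of $X^N$ are independent and $\alpha_N$-balanced, where
\begin{equation}\label{eq:threshold}
N\alpha_N-\log N\to\infty .
\end{equation}
\end{definition}

The entries need not be identically distributed.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_t\in\Z_p\langle x\rangle$ be nonzero modulo $p$. There is a probability measure $\nu=\nu_{f_1,\dots,f_t}$ on $t$-tuples of isomorphism classes of finite abelian $p$-groups such that, for every admissible ensemble and all $\Gamma_1,\dots,\Gamma_t$,
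\[
\lim_{N\to\infty}\PP\big(\cok f_j(X^N)\cong\Gamma_j\text{ for all }j\big)=\nu(\Gamma_1,\dots,\Gamma_t).
\]
Moreover, there are free $\Z_p$-modules $V_1,\dots,V_t$ of finite rank and a $\Z_p$-subalgebra $\OO\subset\prod_j\End(V_j)$, constructed from the polynomials alone, with the following properties.
\begin{enumerate}
\item[(i)] If $Z_N$ is Haar distributed on $M_N(\OO)$, then $(V_j^N/Z_NV_j^N)_{j\le t}$ also converges in law to $\nu$.
\item[(ii)] For every finite abelian $p$-group $B$, the moment $\EE_\nu|\Hom(\Gamma_j,B)|$ is the number of $\OO$-submodules of $V_j\otimes B$.
\end{enumerate}
\end{theorem}

Neither hypothesis can be relaxed in general. If $\bar f=0$, the cokernel needs $N$ generators. If $f=x_1$ and the entries are Bernoulli$(\alpha_N)$ with $N\alpha_N-\log N$ bounded above, then a zero row appears with probability bounded away from zero, and the cokernel is then infinite.

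The second result reads the limit off the factorization of $\bar f$. Put $\Lambda=\F_p\langle x\rangle$. A nonconstant polynomial is \emph{irreducible} if it is not a product of two nonconstant polynomials, and \emph{absolutely irreducible} if this remains so over $\overline{\F}_p$. As in \cite{Cohn}, we call $g$ and $g'$ \emph{similar} if $\Lambda/\Lambda g\cong\Lambda/\Lambda g'$ as left modules. For irreducible $g$, the ring $\End_\Lambda(\Lambda/\Lambda g)$ is a finite field (see Section \ref{sec:factor}), and we write $q(g)$ for its order.

\begin{theorem}\label{thm:factor}
Let $f,f_1,\dots,f_t\in\Z_p\langle x\rangle$ be nonzero modulo $p$.
\begin{enumerate}
\item[(a)] We have $\nu_f=\nu_{\rm CL}$ if and only if $\bar f$ is absolutely irreducible.
\item[(b)] If $\bar f_1,\dots,\bar f_t$ are absolutely irreducible and no two are similar, then $\nu_{f_1,\dots,f_t}=\nu_{\rm CL}^{\otimes t}$.
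\item[(c)] Factor $\bar f$ into a constant and irreducible polynomials, and let $g_1,\dots,g_r$ represent the similarity classes of the irreducible factors. For every admissible ensemble,
\[
\lim_{N\to\infty}\PP\big(f(X^N)\text{ is invertible modulo }p\big)=\prod_{j=1}^r\prod_{i\ge1}\big(1-q(g_j)^{-i}\big).
\]
\end{enumerate}
\end{theorem}

The top homogeneous part of a product is the product of the top parts. Hence $x_1x_2-x_2x_1$, $x_1x_2+x_2x_1$ and $x_1^d+x_2^d$, with arbitrary lower order terms added, all have Cohen--Lenstra cokernels at every prime. The new limits found in \cite{NVP,CY} arise because those polynomials factor over $\overline{\F}_p$.

\subsection{Ideas of the proof}
Linearization replaces $f(X^N)$ by a matrix
\begin{equation}\label{eq:T}
\T_N=a_0I_N+\sum_{\ell=1}^na_\ell X_\ell^N\in M_N(R),
\end{equation}
where $R$ is a fixed algebra of matrices and $a_0,\dots,a_n\in R$. The moments of the cokernel count the vectors $v\in G^N$ with $\T_Nv=0$, for finite $R$-modules $G$. For an additive subgroup $E\subset G$ put
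\[
Y(E):=a_1E+\dots+a_nE,\qquad Y^+(E):=a_0E+Y(E).
\]

Han \cite{Han} considers complex coefficients with $a_0=1$, and sorts approximate null vectors by the space $E$ that their coordinates span. The randomness in one equation spreads over $Y(E)$, while the equation confines the corresponding coordinate to $E\cap Y(E)$. If $E$ is not invariant, then $Y(E)$ has larger dimension than $E\cap Y(E)$, and this surplus pays for a union bound. Invariant $E$ are excluded by passing to the factors of a composition series.

The same accounting makes sense for subgroups. Heuristically, the kernel vectors whose coordinates generate $E$ have expected number at most $(|E|/|Y^+(E)|)^N$. For $a_0=1$ this ratio equals $|E\cap Y(E)|/|Y(E)|$, so it measures exactly Han's surplus. We therefore single out the following property.

\begin{definition}\label{def:exp}
Let $R$ be a $\Z_p$-algebra that is finitely generated as a $\Z_p$-module. A tuple $a_0,\dots,a_n\in R$ is \emph{expanding} if, for every finite left $R$-module $G$ and every additive subgroup $E\subset G$,
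\[
|Y^+(E)|\ge|E|,\quad\text{with equality only if $E$ is an $R$-submodule.}
\]
\end{definition}

\begin{theorem}\label{thm:pencil}
Let $R$ be a finite $\Z_p$-algebra and let $a_0,\dots,a_n\in R$ be expanding. For every admissible ensemble, the left $R$-module $\M_N:=R^N/R^N\T_N$ converges in law to the probability measure $\mu_R$ of Section \ref{sec:law}.
\end{theorem}

Three things have to be added to the argument of \cite{Han}.

First, that argument needs an invertible constant term, which the linearization of a polynomial such as the commutator does not have. In Proposition \ref{prop:normal} we show that the subgroups without surplus are nevertheless the submodules for a certain ring $R$, and that one change of basis moves all coefficients into $R$. Thus every polynomial gives an expanding tuple.

Second, we cannot pass to composition factors, because the cokernel depends on the extensions between them. We keep the invariant subgroups, and they produce the main term.

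Third, under \eqref{eq:threshold} a single equation equidistributes only up to an error $o(1/N)$, and only for typical $v$. These additive errors can exceed the probabilities being estimated. We control them with weights that can be summed exactly over the parts of $G$ on which the randomness does not act (Lemma \ref{lem:inert}).

The use of moments is due to Wood \cite{W17,W19}. The idea of recording the cokernel as a module over a larger ring appears in \cite{CY}, and the passage from moments to laws is an instance of the method of Sawin and Wood \cite{SW}. A related count, of the vectors fixed by a word in uniform elements of $GL_N(\F_q)$, was made by Ernst-West, Puder and Seidel \cite{EPS}.

\subsection{Further questions}
We leave the following problems open.

\begin{question}
For integer matrices, does the whole cokernel of $f(X^N)$ have universal statistics, as it does for $f=x_1$ by \cite{NW}? Our estimates reach any fixed finite set of primes (Remark \ref{rem:primes}), but they are not uniform in $p$.
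\end{question}

\begin{question}
What is the limit if the $X_\ell^N$ are symmetric, or if $f$ also involves their transposes? Our proof uses the independence of the rows of $\T_N$ throughout.
\end{question}

\subsection{The limiting law for modules}\label{sec:law}
Fix an expanding tuple in $R$. We call a finite $R$-module $G$ \emph{active} if $Y(G)=G$, and \emph{inert} if $Y(G)=0$. Every simple module is of one of these two kinds (Lemma \ref{lem:active}). There are finitely many simple modules up to isomorphism, and for each of them $\End_R(S)$ is a finite field, of order $q_S$ say.

Suppose that $R$ is finite. If $\Hom_R(G,S)=\Ext^1_R(G,S)=0$ for every inert simple module $S$, set
\begin{equation}\label{eq:mu}
\mu_R(G):=\frac1{|\Aut_RG|}\prod_{S\text{ active simple}}\ \prod_{i\ge1}\Big(1-q_S^{-i}\,\frac{|\Ext^1_R(G,S)|}{|\Hom_R(G,S)|}\Big).
\end{equation}
Otherwise set $\mu_R(G):=0$. Products of this shape occur in \cite{SW,CY}. That $\mu_R$ has total mass one is proved in Proposition \ref{prop:inversion}.

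\subsection{Notation}
Modules are left modules unless we say otherwise. A matrix over $R$ acts on columns $v\in G^N$, while $R^N\T_N$ denotes the span of its rows. We write $\Sur_R(M,G)$ for the set of surjective homomorphisms, and we drop the superscript from $X^N_\ell$. A \emph{pencil} is a square matrix $L=A_0+\sum_\ell A_\ell x_\ell$ with constant coefficient matrices $A_\ell$, and $Y,Y^+$ are defined for it using the $A_\ell$. Asymptotic notation refers to $N\to\infty$ with all algebraic data fixed. For Nakayama's lemma, the density theorem and the lifting of idempotents, see \cite{Lam}.

\section{Reduction to an expanding pencil}\label{sec:reduce}

This section brings the matrices $f_j(X)$ into the form \eqref{eq:T} with an expanding tuple.

\subsection{Linearization}
A \emph{linearization} of $f$ is an $m\times m$ pencil $L$ such that
\begin{equation}\label{eq:lin}
FLF'=\operatorname{diag}(f,I_{m-1})
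\end{equation}
for some matrices $F,F'$ that are invertible over the ring of non-commutative polynomials. One exists over any commutative coefficient ring. Following Higman \cite{Hig}, one shortens the monomials one at a time by the identity
\[
\begin{pmatrix}c+ab&0\\0&1\end{pmatrix}=\begin{pmatrix}1&-a\\0&1\end{pmatrix}\begin{pmatrix}c&a\\-b&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}.
\]
Over $\Z_p$, \eqref{eq:lin} gives $\cok f(X)\cong\cok L(X)$, where $L(X)=A_0\otimes I_N+\sum_\ell A_\ell\otimes X_\ell$.

\begin{example}
The commutator $x_1x_2-x_2x_1$ has the linearization
\[
L=\begin{pmatrix}0&x_1&-x_2\\-x_2&1&0\\-x_1&0&1\end{pmatrix}.
\]
Every linear combination of $A_0,A_1,A_2$ is singular. So no scalar shift of the variables makes the constant term invertible.
\end{example}

A pencil over a field $\K$ is \emph{semistable} if $\dim Y^+(E)\ge\dim E$ for every subspace $E\subset\K^m$. It is \emph{stable} if in addition the inequality is strict for $0\neq E\neq\K^m$. These are King's notions \cite{King} for the Kronecker quiver. We shall use Cohn's theorem that every left ideal of $\K\langle x\rangle$ is a free module \cite[Chapter 2]{Cohn}.

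\begin{lemma}\label{lem:cohn}
Let $\Lambda=\K\langle x\rangle$, and let $L$ be a linearization of size $m$ of a nonzero $f\in\Lambda$. Let $\mathcal J$ be a module with $\Lambda^mL\subset\mathcal J\subset\Lambda^m$ that is generated by $r$ elements. Then $r\ge m$. If $r=m$ and $f$ is irreducible, then $\mathcal J$ is $\Lambda^mL$ or $\Lambda^m$. Furthermore, $L$ is semistable.
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, $\mathcal JF'$ contains $\Lambda f\oplus\Lambda^{m-1}$. So it equals $\mathfrak j\oplus\Lambda^{m-1}$ for a left ideal $\mathfrak j\ni f$, which is free of some rank $\rho\ge1$. Tensoring with $\K$ over $\Lambda$ gives $r\ge\rho+m-1\ge m$. If $r=m$, then $\mathfrak j=\Lambda g$ and $f=hg$. For irreducible $f$, one of $g,h$ is constant, which gives the second claim.

Suppose that $y:=\dim Y^+(E)<\dim E$. After constant changes of basis, the first $\dim E$ columns of $L$ vanish below row $y$. The first $y$ rows of $L$ and the last $m-\dim E$ coordinate vectors then generate a module containing $\Lambda^mL$. They are fewer than $m$, a contradiction.
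\end{proof}

\subsection{Subgroups without surplus and their ring}

\begin{proposition}\label{prop:normal}
Let $L=A_0+\sum_\ell A_\ell x_\ell$ be an $m\times m$ pencil over $\Z_p$ that is semistable modulo $p$. There are a $\Z_p$-subalgebra $R\subset M_m(\Z_p)$ and a matrix $\theta\in GL_m(\Z_p)$ such that the matrices $a_\ell:=\theta^{-1}A_\ell$ lie in $R$ and form an expanding tuple. Every simple $R$-module is a composition factor of $\F_p^m$. If $L$ is block diagonal, then so are $\theta$ and all elements of $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: tight subgroups.} For a finite abelian $p$-group $B$, the $A_\ell$ act on $B^m$. For a subgroup $E\subset B^m$ put $\sigma(E):=|Y^+(E)|/|E|$, where $Y^+$ is formed with the $A_\ell$. A homomorphism $\phi:B\to B'$, applied coordinatewise, commutes with the $A_\ell$. It maps $Y^+(E)$ onto $Y^+(\phi E)$, with kernel containing $Y^+(E\cap\ker\phi)$. Therefore
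\begin{equation}\label{eq:supermult}
\sigma(E)\ge\sigma(\phi E)\,\sigma(E\cap\ker\phi).
\end{equation}
By semistability $\sigma\ge1$ when $B=\F_p$. Induction on $|B|$ gives $\sigma\ge1$ for all $B$.

Call $E$ \emph{tight} if $\sigma(E)=1$. The group $B^m$ is tight, and so is a direct sum of tight subgroups. By \eqref{eq:supermult}, if $E$ is tight then so are $\phi E$ and $E\cap\ker\phi$. Applying this to $E\oplus E'$ and the difference map $B\oplus B\to B$ shows that sums and intersections of tight subgroups are tight. The preimage $\phi^{-1}(E')$ of a tight subgroup is tight as well. Indeed, it is the first projection of the intersection of $B^m\oplus E'$ with the kernel of $(b,b')\mapsto\phi b-b'$.

\emph{Step 2: the ring.} This step is a standard Tannakian device. Let $B_d=(\Z/p^d)^m$, viewed as rows. Then $B_d^m=M_m(\Z/p^d)$, with the $A_\ell$ acting by left multiplication. Let $R_d$ be the smallest tight subgroup of $B_d^m$ that contains the identity matrix.

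Suppose that $p^dB=0$ and $u\in B^m$. The map $r\mapsto ru$ from $B_d^m$ to $B^m$ is induced by the homomorphism $B_d\to B$ that sends the $i$-th basis vector to $u_i$. By Step 1, $R_du$ is tight, and it lies in every tight subgroup containing $u$. Since sums of tight subgroups are tight, a subgroup $E\subset B^m$ is tight if and only if $R_dE\subset E$. Taking $E=R_d$ shows that $R_d$ is a ring. Taking for $u$ the identity in $B_{d-1}^m$ shows that $R_d$ reduces onto $R_{d-1}$.

Let $R:=\varprojlim R_d\subset M_m(\Z_p)$. It maps onto each $R_d$, so
\begin{equation}\label{eq:tight}
\text{a subgroup of $B^m$ is tight if and only if it is an $R$-submodule.}
\end{equation}

\emph{Step 3: the change of basis.} The group $Q:=\sum_{\ell\ge0}A_\ell R_d$ is a right $R_d$-module with $|Q|=|R_d|$. Let $\mathfrak m$ be a maximal two-sided ideal of $R_d$. It is tight by \eqref{eq:tight}, and $Q\mathfrak m=Y^+(\mathfrak m)$. Hence $|Q/Q\mathfrak m|=|R_d/\mathfrak m|$. A finite module over a finite simple ring is determined by its order, so $Q/Q\mathfrak m\cong R_d/\mathfrak m$.

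This holds for every $\mathfrak m$, so $Q$ is cyclic modulo the radical of $R_d$. By Nakayama's lemma, $Q=\theta_dR_d$ for some $\theta_d$. The image of $\theta_d$ contains $Y^+((\Z/p^d)^m)=(\Z/p^d)^m$, so $\theta_d$ is invertible. Thus the compact sets
\[
\{\theta\in GL_m(\Z_p):\ \theta^{-1}A_\ell\bmod p^d\text{ lies in }R_d\text{ for }0\le\ell\le n\}
\]
are nonempty. They decrease with $d$, and we take $\theta$ in their intersection.

\emph{Step 4: expansion.} Form $Y^+$ with the $a_\ell$ from now on; this does not change $\sigma$. Let $G$ be a finite $R$-module. For every $j$ we have $R\cap p^dM_m(\Z_p)\subset p^jR$ when $d$ is large. So $G$ is an $R_d$-module for some $d$, and hence a quotient of a power of $R_d$. Therefore $G=G_1/G_0$ for submodules $G_0\subset G_1$ of some $B^m$.

Write a subgroup of $G$ as $E=\widetilde E/G_0$. Since $Y^+(G_0)=G_0$, we have $Y^+(E)=Y^+(\widetilde E)/G_0$, and so $|Y^+(E)|/|E|=\sigma(\widetilde E)$. By Step 1 and \eqref{eq:tight}, the tuple is expanding. The module $B^m$ is filtered by copies of $\F_p^m$, which gives the claim on simple modules.

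Finally, let $U'\subset\Z_p^m$ be the coordinate summand of a diagonal block of a block diagonal $L$. Each $U'/p^dU'$ is tight, so $RU'\subset U'$. Nakayama's lemma gives $\sum_\ell A_\ell U'=U'$. Hence $\theta^{-1}U'=\sum_\ell a_\ell U'\subset U'$.
\end{proof}

\subsection{The pencil of a tuple of polynomials}\label{sec:setup}
Let $f_1,\dots,f_t$ be nonzero modulo $p$. Choose a linearization of each over $\Z_p$, and let $L$ be their direct sum, acting on $U=U_1\oplus\dots\oplus U_t$. Each summand is semistable modulo $p$ by Lemma \ref{lem:cohn}. So is $L$, because \eqref{eq:supermult} also holds when $\phi$ is the projection onto a summand. Take $R$ and $a_\ell$ from Proposition \ref{prop:normal}, and define $\T_N$ by \eqref{eq:T}. Then each $U_j$ is an $R$-module, and
\begin{equation}\label{eq:cokT}
\cok f_j(X)\cong U_j^N/\T_NU_j^N .
\end{equation}

\section{Cokernels in the general pencil model}\label{sec:pencil}

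Here we prove Theorem \ref{thm:pencil}, up to a moment estimate that occupies Section \ref{sec:count}. Throughout both sections $a_0,\dots,a_n\in R$ is expanding. Note that $Y^+(E)=E$ for every submodule $E$, and that the tuple remains expanding in every quotient ring of $R$.

\subsection{Active and inert modules}
Let $G_{\rm in}:=\{g\in G:a_1g=\dots=a_ng=0\}$. On an inert module $a_0$ is onto, hence bijective. So $\T_N$ acts bijectively on its $N$-th power, for every value of $X$.

\begin{lemma}\label{lem:active}
Let $G$ be a finite $R$-module.
\begin{enumerate}
\item[(a)] Both $G_{\rm in}$ and $Y(G)$ are submodules.
\item[(b)] The module $G$ is active if and only if it has no inert simple quotient. An extension of active modules is active.
\item[(c)] There is an active submodule $G^\circ\subset G$ such that $\T_N$ is bijective on $(G/G^\circ)^N$ for every $X$.
\end{enumerate}
\end{lemma}

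\begin{proof}
We have $Y^+(G_{\rm in})=a_0G_{\rm in}$, so $G_{\rm in}$ has no surplus and is a submodule. Let $E:=\{g:a_0g\in Y(G)\}$. Then $|E|\ge|Y(G)|$ and $Y^+(E)\subset Y(G)$. So $E$ is a submodule, and $E=Y^+(E)=Y(G)$. This proves (a).

Quotients of active modules are active, and $G/Y(G)$ is inert. This gives the first part of (b). If $G'$ and $G/G'$ are active, then $Y(G)$ contains $G'$ and maps onto $G/G'$, so $Y(G)=G$.

For (c), let $G^\circ$ be the term at which the chain $G\supset Y(G)\supset Y(Y(G))\supset\cdots$ stabilizes. The successive quotients are inert.
\end{proof}

\subsection{The moment estimate}
For any $\T\in M_N(R)$, evaluation on the standard generators gives
\begin{equation}\label{eq:hom}
\Hom_R(R^N/R^N\T,G)=\{v\in G^N:\T v=0\}.
\end{equation}
The surjections correspond to the vectors whose coordinates generate $G$ as a module.

\begin{theorem}\label{thm:moments}
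For every admissible ensemble and every finite $R$-module $G$, the module $\M_N=R^N/R^N\T_N$ satisfies
\begin{equation}\label{eq:moments}
\lim_{N\to\infty}\EE|\Sur_R(\M_N,G)|=\begin{cases}1&\text{if $G$ is active},\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\subsection{From moments to the law}
Theorem \ref{thm:pencil} follows at once from Theorem \ref{thm:moments} and the next proposition. We state it for general random matrices, because we shall apply it to a second model in Section \ref{sec:conv}.

\begin{proposition}\label{prop:inversion}
Let $R$ be finite. Let $\T_N\in M_N(R)$ be any random matrices that act bijectively on $S^N$ for every inert simple $S$. If $\M_N=R^N/R^N\T_N$ satisfies \eqref{eq:moments} for all $G$, then $\mu_R$ is a probability measure and $\M_N$ converges in law to $\mu_R$.
\end{proposition}

The proof uses a $q$-analogue of the Bonferroni inequalities, which is checked in Appendix \ref{app}.

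\begin{lemma}\label{lem:bonf}
For integers $q\ge2$ and $h,k\ge0$, put $\beta_k^q(h):=\prod_{i=0}^{k-1}(q^h-q^i)\big/\prod_{i=1}^k(q^i-1)$. Then for every $r\ge1$,
\[
\Big|\one_{h=0}-\sum_{k<r}(-1)^k\beta^q_k(h)\Big|\le\beta^q_r(h).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:inversion}]
For each simple $S$, the expectation of $|\Hom_R(\M_N,S)|$ is bounded. So the number of generators of $\M_N$ is tight, by Nakayama's lemma. Since $R$ is finite, the laws of $\M_N$ are tight. It remains to show that $\PP(\M_N\cong G)\to\mu_R(G)$ for each $G$.

Let $S$ be inert and simple. By the presentation of $\M_N$, the group $\Hom_R(\M_N,S)$ is the kernel of $\T_N$ on $S^N$, and $\Ext^1_R(\M_N,S)$ embeds in its cokernel. Both therefore vanish. So we may assume that $\Hom_R(G,S)=\Ext_R^1(G,S)=0$ for all such $S$, since otherwise $\M_N$ is never isomorphic to $G$. In particular, $G$ is active.

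For $\varphi\in\Sur_R(\M_N,G)$ and simple $S$, write $|\Hom_R(\ker\varphi,S)|=q_S^{h_S(\varphi)}$. The exact sequence
\[
\Hom_R(\M_N,S)\to\Hom_R(\ker\varphi,S)\to\Ext^1_R(G,S)
\]
shows that $h_S(\varphi)=0$ for inert $S$. From now on $S$ ranges over the active simple modules. Then
\begin{equation}\label{eq:iso}
|\Aut_RG|\,\PP(\M_N\cong G)=\EE\sum_\varphi\prod_S\one_{h_S(\varphi)=0}.
\end{equation}

Let $D=\bigoplus_SS^{k_S}$. For each $\zeta\in\Ext^1_R(G,D)$, fix an extension $0\to D\to G_\zeta\to G\to0$ in the class $\zeta$. A surjection $\M_N\to G_\zeta$ induces a surjection $\varphi$ onto $G$ and a surjection $\ker\varphi\to D$. Conversely, such a pair determines $\zeta$ by pushout, and it is induced by exactly $|\Hom_R(G,D)|$ maps $\M_N\to G_\zeta$, all surjective. Every $G_\zeta$ is active, so \eqref{eq:moments} gives
\[
\EE\sum_\varphi|\Sur_R(\ker\varphi,D)|\longrightarrow\frac{|\Ext^1_R(G,D)|}{|\Hom_R(G,D)|}=\prod_S\tau_S^{k_S},\qquad\tau_S:=\frac{|\Ext^1_R(G,S)|}{|\Hom_R(G,S)|}.
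\]
A map to $D$ is onto exactly when, for each $S$, its $k_S$ components are linearly independent over $\End_R(S)$. So the last limit can be rewritten as
\begin{equation}\label{eq:beta}
\EE\sum_\varphi\prod_S\beta^{q_S}_{k_S}(h_S(\varphi))\longrightarrow\prod_S\gamma_{S,k_S},\qquad\gamma_{S,k}:=\frac{\tau_S^k}{\prod_{i=1}^k(q_S^i-1)}.
\end{equation}

Replace each indicator in \eqref{eq:iso} by the truncated sum of Lemma \ref{lem:bonf}. This changes the product by at most $\prod_S\big(1+\beta_r^{q_S}(h_S(\varphi))\big)-1$. By \eqref{eq:beta},
\[
\limsup_{N\to\infty}\Big||\Aut_RG|\,\PP(\M_N\cong G)-\prod_S\sum_{k<r}(-1)^k\gamma_{S,k}\Big|\le\prod_S(1+\gamma_{S,r})-1.
\]
The right side tends to zero as $r\to\infty$. Euler's identity $\sum_{k\ge0}(-1)^k\gamma_{S,k}=\prod_{i\ge1}(1-\tau_Sq_S^{-i})$ now gives \eqref{eq:mu}.
\end{proof}

\section{Counting kernel vectors by means of the surplus}\label{sec:count}

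We now prove Theorem \ref{thm:moments}. The case $G=0$ is trivial, so fix $G\ne0$. After decreasing $\alpha_N$, we may assume that
\[
\alpha=\alpha_N=\frac{\log N+\omega}{N},\qquad\omega=\omega_N\to\infty,\qquad\omega\le\log N,
\]
and that $N$ is large. Fix $\delta\in(0,1/2]$ so small that
\begin{equation}\label{eq:delta}
\sum_{s\le\delta N}\binom Ns|G|^s\le e^{N/10}.
\end{equation}
A vector is called \emph{sparse} if it has at most $\delta N$ nonzero coordinates.

\subsection{Preparations}

\subsubsection{Anti-concentration}
The following two elementary bounds are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:anti}
Let $0<\alpha<1/2$.
\begin{enumerate}
\item[(a)] Let $\xi_1,\dots,\xi_s$ be independent and $\alpha$-balanced, with $\alpha s\le1$. Let $g_1,\dots,g_s$ be nonzero elements of a finite abelian $p$-group. Then $\sum_i\xi_ig_i$ takes no value with probability above $1-\alpha s(1-\alpha s)$.
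\item[(b)] Let $\xi$ be $\alpha$-balanced, let $\xi'$ be an independent copy, and let $z$ be a root of unity of $p$-power order. Then
\[
|\EE z^\xi|\le e^{-\alpha(1-\alpha)\kappa_\xi(z)},\qquad\kappa_\xi(z):=\EE\big[1-\operatorname{Re}z^{\xi-\xi'}\ \big|\ \xi\not\equiv\xi'\bmod p\big]\in[0,2].
\]
\end{enumerate}
\end{lemma}

\subsubsection{Weights}
For a vector $v$ with coordinates in any finite $R$-module, and for $\eta\ge0$, put
\[
P_k(v):=\PP\big((\T_Nv)_k=0\big),\qquad W_\eta(v):=\prod_{k=1}^N\big(P_k(v)+\eta\big).
\]
The rows of $\T_N$ are independent, so $W_0(v)=\PP(\T_Nv=0)$. By \eqref{eq:hom}, our task is to sum $W_0(v)$ over the vectors that generate $G$. The parameter $\eta$ will absorb Fourier errors.

\begin{lemma}\label{lem:inert}
Let $D\subset G'$ be finite $R$-modules such that $\T_N$ is bijective on $D^N$ for every $X$. Then for each $w\in(G'/D)^N$,
\[
\sum_{v\text{ lifting }w}W_\eta(v)=W_{|D|\eta}(w).
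\]
\end{lemma}

\begin{proof}
By independence, $W_\eta(v)=\EE\prod_k(\one_{(\T_Nv)_k=0}+\eta)$. Fix $X$. As $v$ runs over the lifts of $w$, the vector $\T_Nv$ runs once over the lifts of $\T_Nw$. So the sum of the products factorizes over $k$, and equals $\prod_k(\one_{(\T_Nw)_k=0}+|D|\eta)$. Now take expectations.
\end{proof}

\subsubsection{Sparse vectors}

\begin{lemma}\label{lem:sparse}
For every quotient $G'$ of $G$, uniformly in $\eta\ge0$,
\[
\sum_{v\in(G')^N\text{ sparse}}W_\eta(v)\le(1+o(1))\,e^{|G'|N\eta}.
\]
\end{lemma}

\begin{proof}
Images of sparse vectors are sparse. So if $G'_{\rm in}\ne0$, Lemma \ref{lem:inert} with $D=G'_{\rm in}$ reduces the claim to that for $G'/G'_{\rm in}$. By induction on $|G'|$, we may assume that $G'_{\rm in}=0$.

The zero vector has weight at most $e^{N\eta}$. Let $v$ have $s\ge1$ nonzero coordinates. For each of them, some $a_\ell v_i$ with $\ell\ge1$ is nonzero. So $(\T_Nv)_k$ contains $s$ independent summands of the kind in Lemma \ref{lem:anti}(a). Put $s_0:=\lfloor1/(4\alpha)\rfloor$ and $s':=\min(s,s_0)$. Conditioning on all but $s'$ of the summands gives
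\[
W_\eta(v)\le\exp\big(N\eta-N\alpha s'(1-\alpha s')\big).
\]
Since $\alpha s_0(1-\alpha s_0)\to3/16$, \eqref{eq:delta} shows that the vectors with $s>s_0$ contribute at most $e^{N\eta+N/10-N/6}$.

There are at most $(e|G|N/s)^s$ vectors with a given $s$. So those with $s\le s_0$ contribute at most
\[
e^{N\eta}\sum_{s=1}^{s_0}\exp\Big(s\big[1+\log|G|-\omega+N\alpha^2s-\log s\big]\Big).
\]
The function $N\alpha^2s-\log s$ is convex in $s$. It is $o(1)$ at $s=1$, and at $s=s_0$ it is at most $\frac12\log N-\log s_0<0$. So it is at most $1$ on the whole range. The sum is therefore at most $\sum_{s\ge1}(e^{2-\omega}|G|)^s=o(1)$.
\end{proof}

\subsubsection{Profiles}
A value $g\in G$ is \emph{frequent} in $v\in G^N$ if it occurs at least $\delta N/|G|$ times. The \emph{profile} $E(v)$ is the additive subgroup generated by the frequent values. It plays the role of the span of the blocks in \cite{Han}, and of the depth in \cite{W19}. At most $\delta N$ coordinates of $v$ lie outside $E(v)$.

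For a character $\chi$ of $G$, put
\[
\widehat P_k(v,\chi):=\prod_{\ell=1}^n\prod_{i=1}^N\EE\,\chi(a_\ell v_i)^{X_\ell(k,i)}.
\]
Suppose that $\chi$ is nontrivial on $Y(E(v))$. Then $z:=\chi(a_\ell g)\ne1$ for some frequent $g$ and some $\ell\ge1$. For any entry $\xi$ we have $\kappa_\xi(z)\ge1-\cos(2\pi/|G|)\ge8/|G|^2$. Applying Lemma \ref{lem:anti}(b) only to the factors with this $\ell$ and with $v_i=g$, we get
\begin{equation}\label{eq:crude}
|\widehat P_k(v,\chi)|\le\eta_1:=N^{-4\delta/|G|^3}.
\end{equation}

\subsection{Profiles with a surplus}

\begin{proposition}\label{prop:surplus}
If the subgroup $E\subset G$ is not a submodule, then
\[
\sum_{v:\,E(v)=E}W_0(v)=o(1).
\]
\end{proposition}

\begin{proof}
Fix the set $J=\{i:v_i\notin E\}$ and the coordinates $v_i$ for $i\in J$. By \eqref{eq:delta}, there are at most $e^{N/10}$ choices. Condition on the columns of $X_1,\dots,X_n$ indexed by $J$. This fixes $b_k:=\sum_{\ell\ge1}\sum_{i\in J}X_\ell(k,i)a_\ell v_i$, and
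\[
(\T_Nv)_k=a_0v_k+b_k+\sum_{\ell\ge1}\sum_{i\notin J}X_\ell(k,i)a_\ell v_i .
\]
The last sum lies in $Y(E)$. The proof of \eqref{eq:crude} used only indices outside $J$. So by Fourier inversion on $Y(E)$, this sum takes each value with probability at most $(1+|G|\eta_1)/|Y(E)|$. Hence the conditional probability that $\T_Nv=0$ is at most
\[
\prod_{k\notin J}\frac{1+|G|\eta_1}{|Y(E)|}\,\one_{a_0v_k+b_k\in Y(E)}.
\]

We sum this bound over all $v_k\in E$, $k\notin J$. The map $E\to Y^+(E)/Y(E)$ induced by $a_0$ is onto. So each indicator equals one for at most $|E||Y(E)|/|Y^+(E)|$ values of $v_k$. Since the tuple is expanding and $G$ is a $p$-group, $|E|/|Y^+(E)|\le1/2$. As $|J|\le N/2$, the total is at most
\[
e^{N/10}\,2^{-N/2}\,e^{|G|N\eta_1}=o(1).\qedhere
\]
\end{proof}

\subsection{Invariant profiles and the end of the proof}
When there is no surplus, the loss $e^{|G|N\eta_1}$ is too large. We need a sharper Fourier bound, valid for most vectors. Put
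\[
\eta_0:=\frac{e^{3-\omega}}N,\qquad\rho:=N|G|\exp\Big(-\frac N{2\log^2N}\Big).
\]
Then
\begin{equation}\label{eq:small}
N\eta_0\to0\qquad\text{and}\qquad\rho\,e^{|G|N\eta_1}\to0.
\end{equation}
For a submodule $H\subset G$, call $v\in G^N$ \emph{$H$-mixing} if $|\widehat P_k(v,\chi)|\le\eta_0$ for all $k$ and all $\chi$ that are nontrivial on $H$.

\begin{lemma}\label{lem:mixing}
If $H$ is active, then in each coset of $H^N$ in $G^N$ the proportion of vectors that are not $H$-mixing is at most $\rho$.
\end{lemma}

\begin{proof}
Let $v$ be uniform in the coset. Fix $k$, and a character $\chi$ that is nontrivial on $H=Y(H)$. Choose $\ell\ge1$ such that $\chi(a_\ell H)\ne\{1\}$. The numbers $z_i:=\chi(a_\ell v_i)$ are independent, and each is uniform on a coset of a nontrivial $p$-group of roots of unity. So $z_i^u$ has mean zero for every unit $u\in\Z_p$.

It follows that the variables $\kappa_{X_\ell(k,i)}(z_i)\in[0,2]$ are independent with mean one. By Hoeffding's inequality, their sum is at least $N-N/\log N$, except with probability at most $\exp(-N/(2\log^2N))$. When it is, Lemma \ref{lem:anti}(b) gives
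\[
|\widehat P_k(v,\chi)|\le\exp\Big(-N\alpha+N\alpha^2+\frac{N\alpha}{\log N}\Big)\le\eta_0 .
\]
A union bound over $k$ and $\chi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By Proposition \ref{prop:surplus}, we need only sum $W_0(v)$ over the generating vectors whose profile is a given submodule $E$. Let $H:=E^\circ$ be as in Lemma \ref{lem:active}(c), and write $w$ for the image of $v$ in $(G/H)^N$. Fourier inversion gives
\[
P_k(v)=\frac1{|G|}\sum_\chi\chi(a_0v_k)\widehat P_k(v,\chi).
\]
The characters that are trivial on $H$ contribute $P_k(w)/|H|$. So if $|\widehat P_k(v,\chi)|\le\eta$ for all $k$ and all other $\chi$, then
\begin{equation}\label{eq:fourier}
\Big|P_k(v)-\frac{P_k(w)}{|H|}\Big|\le\eta,\qquad\text{and hence}\qquad W_0(v)\le|H|^{-N}\,W_{|H|\eta}(w).
\end{equation}
This holds with $\eta=\eta_0$ if $v$ is $H$-mixing. Since $H=Y(H)\subset Y(E)$, it holds with $\eta=\eta_1$ for every $v$ of profile $E$, by \eqref{eq:crude}.

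\emph{Case $H\ne G$.} Let $\Sigma$ be the set of $w\in(G/H)^N$ whose image in $(G/E)^N$ is sparse. Apply Lemma \ref{lem:inert} with $D=E/H$, and then Lemma \ref{lem:sparse} to $G/E$. This gives
\[
\sum_{w\in\Sigma}W_{|H|\eta}(w)\le(1+o(1))\,e^{|G|N\eta}.
\]
The term $w=0$ on the left is at least one. If $v$ generates $G$ and has profile $E$, then $w\in\Sigma\setminus\{0\}$. Each $w$ has $|H|^N$ lifts, and at most $\rho|H|^N$ of them fail to be $H$-mixing. By \eqref{eq:fourier} and \eqref{eq:small}, the total weight of these $v$ is at most
\[
\big((1+o(1))e^{|G|N\eta_0}-1\big)+(1+o(1))\,\rho\,e^{|G|N\eta_1}=o(1).
\]

\emph{Case $H=G$.} This happens exactly when $G$ is active and $E=G$. Now $P_k(w)=1$. By \eqref{eq:fourier}, the vectors of profile $G$ that are not $G$-mixing have total weight at most $\rho e^{|G|N\eta_1}=o(1)$. The $G$-mixing vectors satisfy $W_0(v)=(1+o(1))|G|^{-N}$ uniformly. By Lemma \ref{lem:mixing} and the law of large numbers, a proportion $1-o(1)$ of all vectors are $G$-mixing and have profile $G$, and such vectors generate $G$. So this case contributes $1+o(1)$.
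\end{proof}

\section{The $p$-adic limit and convergence to it}\label{sec:conv}

In this section we prove Theorem \ref{thm:main}, in the setting of Section \ref{sec:setup}. There are four steps. We build the Haar model, prove convergence modulo $p^d$, show that no mass escapes to infinite groups, and compute the moments.

\emph{Step 1: the Haar model.} Idempotents lift modulo the radical of $R$. So there is an idempotent $\varepsilon\in R$ that acts as $1$ on the active simple modules and as $0$ on the inert ones. Put
\[
\OO:=\varepsilon R\varepsilon,\qquad V_j:=\varepsilon U_j .
\]
The algebra $\OO$ acts faithfully on $\bigoplus_jV_j$. For a finite $R$-module $G$, all composition factors of $G/R\varepsilon G$ are inert, and $R\varepsilon G$ vanishes in every inert simple quotient of $G$. By Lemma \ref{lem:active}(b), $G$ is active if and only if $G=R\varepsilon G$.

Let $\T'_N:=(1-\varepsilon)I_N+Z_N$, with $Z_N$ Haar distributed on $M_N(\OO)$. This matrix is the identity on $S^N$ for inert simple $S$, and its cokernel on $U_j^N$ is $V_j^N/Z_NV_j^N$. Its kernel on $G^N$ lies in $(\varepsilon G)^N$. If $v\in(\varepsilon G)^N$ generates $G$ over $R$, then it generates $\varepsilon G$ over $\OO$, so $Z_Nv$ is uniform on $(\varepsilon G)^N$. Thus $\EE|\Sur_R(R^N/R^N\T_N',G)|$ is the proportion of vectors in $(\varepsilon G)^N$ that generate $G$. It follows that $\T'_N$ satisfies \eqref{eq:moments} too.

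In the remaining steps, $\T$ stands for $\T'_N$ or for the matrix $\T_N$ of any admissible ensemble. We write $\M=R^N/R^N\T$ and $C_j=U_j^N/\T U_j^N$; recall \eqref{eq:cokT}.

\emph{Step 2: convergence modulo $p^d$.} The Smith normal form of $\T$ on $U_j^N$ and \eqref{eq:hom} give an isomorphism of abelian groups
\begin{equation}\label{eq:smith}
\Hom(C_j,B)\cong\Hom_R(\M,U_j\otimes B)
\end{equation}
for every finite abelian $p$-group $B$. For $B=\Z/p^d$, the left side is isomorphic to $C_j/p^dC_j$, and the right side depends only on $\M/p^d\M$. Apply Proposition \ref{prop:inversion} to the ring $R/p^dR$. We find that $(C_j/p^dC_j)_{j\le t}$ converges in law, with the same limit for every choice of $\T$.

\emph{Step 3: finiteness of the limit.} We claim that
\begin{equation}\label{eq:noescape}
\lim_{d\to\infty}\limsup_{N\to\infty}\PP(p^dC_j\ne0)=0.
\end{equation}
Intersect $U_j$ with a composition series of the $\mathbb{Q}_p\otimes R$-module $\mathbb{Q}_p\otimes U_j$. This makes $\T$ block triangular over $\Z_p$. The group $C_j$ is then filtered by quotients of the cokernels of the diagonal blocks. So it suffices to prove \eqref{eq:noescape} for $C:=(U')^N/\T(U')^N$, where $U'$ is an $R$-lattice such that $\mathbb{Q}_p\otimes U'$ is simple.

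For $u\in U'\setminus pU'$, simplicity gives $Ru\supset p^cU'$ for some $c$. By Nakayama's lemma, the same $c$ works for all $u'\equiv u$ modulo $p^{c+1}U'$. By compactness, one $c$ works for all $u$. So the number of submodules of $U'/p^dU'$ that contain an element of order $p^d$ is at most a constant $K$ independent of $d$.

By \eqref{eq:moments}, the expected number of vectors of order $p^d$ in the kernel of $\T$ on $(U'/p^dU')^N$ is at most $K+o(1)$. If $p^{d-1}C\ne0$, the Smith normal form gives one such vector, and its multiples give at least $p^{d-1}$ of them. Markov's inequality yields $\PP(p^{d-1}C\ne0)\le Kp^{1-d}+o(1)$, which proves \eqref{eq:noescape}.

If $p^{d-1}\Gamma_j=0$, then $C_j\cong\Gamma_j$ is equivalent to $C_j/p^dC_j\cong\Gamma_j$. So by Step 2 the limit $\nu(\Gamma_1,\dots,\Gamma_t)$ exists and does not depend on the choice of $\T$. By Step 2 and \eqref{eq:noescape}, $\nu$ has total mass one. This proves the convergence and part (i).

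\emph{Step 4: the moments.} By \eqref{eq:smith} and \eqref{eq:moments}, $\EE|\Hom(C_j,B)|$ tends to the number of active submodules of $U_j\otimes B$. The maps $G\mapsto\varepsilon G$ and $D\mapsto RD$ are inverse bijections between these and the $\OO$-submodules of $V_j\otimes B$. Replacing $B$ by $B\oplus B$ shows that the second moments are bounded. So the limit equals $\EE_\nu|\Hom(\Gamma_j,B)|$, and (ii) follows. \qed

\begin{remark}\label{rem:primes}
Let the coefficients and the entries be integers, and let the hypotheses of Theorem \ref{thm:main} hold at each prime in a finite set. Then the cokernels at these primes are asymptotically independent. To see this, run Sections \ref{sec:pencil} and \ref{sec:count} for the product of the rings attached to the primes. The ratio $|Y^+(E)|/|E|$ is still an integer, because subgroups split into their primary parts. In each use of Lemma \ref{lem:anti}, take a prime dividing the order of $g_i$, of $z$, or of $\chi(a_\ell H)$ respectively. Nothing else changes, and the measure \eqref{eq:mu} factorizes over the primes.
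\end{remark}

\section{Factorization and the Cohen--Lenstra case}\label{sec:factor}

To prove Theorem \ref{thm:factor}, we match the active simple modules with irreducible polynomials. The two lemmas below belong to Cohn's factorization theory \cite[Chapters 3 and 5]{Cohn}; see also \cite{HKV}. We give proofs that apply over any field and allow a singular constant term.

\subsection{Stable pencils and irreducible polynomials}
Let $\Lambda=\K\langle x\rangle$. For a pencil $L$ of size $m$, put $C(L):=\Lambda^m/\Lambda^mL$. If $L$ linearizes $f$, then $C(L)\cong\Lambda/\Lambda f$. A semistable pencil that is not stable has a subspace $0\ne E\ne\K^m$ with $\dim Y^+(E)=\dim E$. Its restriction to $E$ and the quotient pencil are again semistable. So constant changes of basis bring every semistable pencil to block upper triangular form with stable diagonal blocks.

A constant stable pencil is invertible, so $C(L)=0$. Let $L$ be stable and nonconstant. As in Lemma \ref{lem:active}(a), the subspaces $\bigcap_{\ell\ge1}\ker A_\ell$ and $A_0^{-1}(Y(\K^m))$ have no surplus. The first is proper and the second is nonzero. Hence
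\begin{equation}\label{eq:nondeg}
\bigcap_{\ell\ge1}\ker A_\ell=0,\qquad\sum_{\ell\ge1}\im A_\ell=\K^m .
\end{equation}
The second identity implies that $\deg(DL)=\deg D+1$ for every nonzero matrix $D$ over $\Lambda$ with $m$ columns. In particular, $L$ is injective on rows and $C(L)\ne0$.

\begin{lemma}\label{lem:homs}
Let $L,L'$ be nonconstant stable pencils. The homomorphisms $C(L')\to C(L)$ correspond bijectively to the constant matrices $\Phi$ such that $L'\Phi=\Psi L$ for some constant $\Psi$. Every nonzero homomorphism is an isomorphism.
\end{lemma}

\begin{proof}
A homomorphism is given by a matrix $\Phi$ over $\Lambda$ with $L'\Phi=\Psi L$ for some $\Psi$, and $\Phi$ is determined up to adding a matrix $DL$. Suppose that $j:=\deg\Phi\ge1$. Then $\deg\Psi\le j$. Write $\Phi_j$ and $\sum_\ell x_\ell\Psi_\ell$ for the parts of $\Phi$ and $\Psi$ of degree $j$. Comparing first letters in degree $j+1$ gives
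\[
A'_\ell\Phi_j=\Psi_\ell(L-A_0),\qquad1\le\ell\le n.
\]
By \eqref{eq:nondeg}, there are constant matrices $D_\ell$ with $\sum_{\ell\ge1}D_\ell A'_\ell=I$. Then $\Phi-\sum_\ell D_\ell\Psi_\ell L$ has degree less than $j$. So we can make $\Phi$ constant. By the degree formula, this representative is unique and $\Psi$ is constant.

For constant $\Phi$, the pencil $L'$ maps $\im\Phi$ into $\im\Psi$, and $L$ maps $\ker\Phi$ into $\ker\Psi$. Semistability forces $\Phi$ and $\Psi$ to have the same rank, so neither $\im\Phi$ nor $\ker\Phi$ has a surplus. If $\Phi\ne0$, stability shows that $\Phi$ and $\Psi$ are invertible.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $L$ be a linearization of $f\ne0$ in block upper triangular form with stable diagonal blocks. Then $f$ is irreducible if and only if exactly one diagonal block $L_*$ is nonconstant. In that case $\Lambda/\Lambda f\cong C(L_*)$.
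\end{lemma}

\begin{proof}
Cut $L$ between two diagonal blocks, into an upper part $L_1$ and a lower part $L_2$ of sizes $m_1$ and $m_2$. Let $\mathcal J:=\Lambda^{m_1}L_1\oplus\Lambda^{m_2}$. Since $L_1$ is injective on rows,
\[
\Lambda^m/\mathcal J\cong C(L_1),\qquad\mathcal J/\Lambda^mL\cong C(L_2).
\]
So $\Lambda/\Lambda f$ is filtered by the modules $C(\cdot)$ of the nonconstant blocks. If there is no such block, then $f$ is a unit. If there are at least two, cut between them. Then $\mathcal J$ has $m$ generators and lies strictly between $\Lambda^mL$ and $\Lambda^m$, so $f$ is reducible by Lemma \ref{lem:cohn}.

Suppose that there is exactly one. Then $\Lambda/\Lambda f\cong C(L_*)\ne0$, so $f$ has an irreducible right factor $g$. By the first paragraph, $\Lambda/\Lambda g\cong C(L')$ for a nonconstant stable pencil $L'$. By Lemma \ref{lem:homs}, the surjection $\Lambda/\Lambda f\to\Lambda/\Lambda g$ is an isomorphism. Hence $f$ is a scalar multiple of $g$.
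\end{proof}

\subsection{Proof of Theorem \ref{thm:factor}}
We return to the setting of Sections \ref{sec:setup} and \ref{sec:conv}, and record three consequences of the lemmas.

Let $\K$ be a finite extension of $\F_p$. A composition series of the $R\otimes\K$-module $U_j\otimes\K$ triangularizes a linearization of $\bar f_j$ over $\K$. The diagonal blocks are stable, since a $\K$-subspace without surplus is an $R$-submodule. A block is nonconstant exactly when it comes from an active composition factor of $U_j/pU_j$. By the density theorem, $S\otimes\K$ is simple for all $\K$ if and only if $q_S=p$. So Lemma \ref{lem:blocks} gives:
\begin{enumerate}
\item[(F1)] The polynomial $\bar f_j$ is irreducible if and only if $U_j/pU_j$ has exactly one active composition factor $S_j$, counted with multiplicity.
\item[(F2)] In that case, $\bar f_j$ is absolutely irreducible if and only if $q_{S_j}=p$.
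\end{enumerate}

Next let $\Phi,\Psi:S_i\to S_j$ be additive maps with $a_\ell\Phi=\Psi a_\ell$ for $0\le\ell\le n$. If $E\subset S_i\oplus S_j$ is the graph of $\Phi$, then $Y^+(E)$ lies in the graph of $\Psi$. So $E$ has no surplus, and $\Phi$ is $R$-linear. Conversely, an $R$-linear $\Phi$ satisfies these relations with $\Psi=\Phi$. Lemmas \ref{lem:homs} and \ref{lem:blocks} now give:
\begin{enumerate}
\item[(F3)] If $\bar f_i$ and $\bar f_j$ are irreducible, then they are similar if and only if $S_i\cong S_j$. The endomorphism ring of $\Lambda/\Lambda\bar f_j$ is the field $\End_R(S_j)$, so $q(\bar f_j)=q_{S_j}$.
\end{enumerate}

\emph{Proof of (b).} The functor $G\mapsto\varepsilon G$ is exact. It kills the inert simple modules and leaves the active ones unchanged. By (F1), $V_j/pV_j\cong S_j$, and $\OO$ has the same image as $R$ in $\prod_j\End_{\F_p}(S_j)$. By (F2), (F3) and the density theorem, this image is the whole product. Nakayama's lemma gives $\OO=\prod_j\End(V_j)$. So $Z_N$ is a tuple of independent Haar matrices over $\Z_p$ whose sizes tend to infinity. Theorem \ref{thm:main}(i) and the Friedman--Washington limit \eqref{eq:CL} give (b).

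\emph{Proof of (a).} One direction is (b) with $t=1$. Conversely, suppose that $\nu_f=\nu_{\rm CL}$. The $B$-moment of $\nu_{\rm CL}$ is the number of subgroups of $B$, by Theorem \ref{thm:main}(ii) for the pencil $x_1$. Compare this with Theorem \ref{thm:main}(ii) for $f$. Taking $B=\F_p$ shows that $V_1/pV_1$ is simple, so $U_1/pU_1$ has exactly one active composition factor $S$. Taking $B=\F_p^2$ gives $q_S+3=p+3$. By (F1) and (F2), $\bar f$ is absolutely irreducible.

\emph{Proof of (c).} We may assume that $\bar f$ is nonconstant. Let $f_1,\dots,f_t$ be lifts to $\Z_p\langle x\rangle$ of its irreducible factors. Then $f(X)$ is invertible modulo $p$ if and only if all $f_j(X)$ are. By \eqref{eq:cokT}, this holds exactly when $\T_N$ is bijective on $S^N$ for every composition factor $S$ of $U/pU$. By Proposition \ref{prop:normal}, these factors include all simple $R$-modules. So by \eqref{eq:hom}, the event in question is $\M_N/p\M_N=0$. Theorem \ref{thm:pencil} for $R/pR$ shows that its probability tends to
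\[
\mu_{R/pR}(0)=\prod_{S\text{ active simple}}\ \prod_{i\ge1}(1-q_S^{-i}).
\]
By (F1) and (F3), this is the stated product. \qed

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:bonf}]
In terms of Gaussian binomial coefficients, $\beta_k^q(h)=q^{\binom k2}\binom hk_q$. The case $h=0$ is clear. For $h\ge1$, the recursion $\binom hr_q=\binom{h-1}{r-1}_q+q^r\binom{h-1}r_q$ and induction on $r$ give
\[
\sum_{k<r}(-1)^k\beta_k^q(h)=(-1)^{r-1}q^{\binom r2}\binom{h-1}{r-1}_q .
\]
The same recursion shows that $\binom{h-1}{r-1}_q\le\binom hr_q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
The probability measures on a finite set with all atoms at most $1-\alpha$ form a polytope. Since $\alpha<1/2$, its vertices are the measures $(1-\alpha)\delta_x+\alpha\delta_y$ with $x\ne y$.

(a) The law of $\xi_ig_i$ lies in this polytope, because $\xi_ig_i$ determines $\xi_i$ modulo $p$. The largest atom of a convolution is a convex function of each factor. So we may assume that the $i$-th summand has law $(1-\alpha)\delta_{x_i}+\alpha\delta_{y_i}$ with $x_i\ne y_i$. The sum then equals $\sum_ix_i$ with probability at least $(1-\alpha)^s$, and differs from it with probability at least $s\alpha(1-\alpha)^{s-1}$. Both numbers are at least $\alpha s(1-\alpha s)$.

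(b) The collision probability $\PP(\xi\equiv\xi'\bmod p)$ is a convex function of the law of $\xi$ modulo $p$. Evaluating it at the vertices gives $\PP(\xi\not\equiv\xi'\bmod p)\ge2\alpha(1-\alpha)$. Therefore
\[
1-|\EE z^\xi|^2=\EE\big[1-\operatorname{Re}z^{\xi-\xi'}\big]\ge2\alpha(1-\alpha)\kappa_\xi(z).
\]
The claim follows from the inequality $y\le e^{-(1-y^2)/2}$.
\end{proof}

\end{document}
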